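\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator\ds{ds}
\DeclareMathOperator\se{se}
\DeclareMathOperator\tr{tr}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\V{\mathbb V}
\newcommand\Z{\mathbb Z}
\newcommand\Dp{\mathbb D^+}
\newcommand\eps{\varepsilon}
\newcommand\g{\mathfrak g}
\newcommand\Liq{\mathcal L}
\newcommand\B{\mathcal B}
\newcommand\one{\mathbf 1}

\begin{document}
\title{The degree of symmetry of plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The layers of a plane partition are bounded by non-crossing lattice paths, and the total degree of symmetry of these paths measures the agreement between the plane partition and its transpose. We prove that, for a uniformly random plane partition of $n$, this statistic is asymptotic to an explicit constant times $n^{2/3}/\sqrt{\log n}$, with relative fluctuations of order $1/\log n$. Its limiting distribution is not normal: it is an integral of the Wick square of the Gaussian free field on a half-disc. The number of entries that equal their transposed entry behaves in the same way. The main tool is a multi-point local limit theorem, with polynomially small error, for the height function of volume-weighted plane partitions.
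\end{abstract}

\section{Introduction}

Plane partitions are a classical setting for the enumeration of symmetric objects~\cite{Sta}. A large random plane partition is almost never symmetric, but its limit shape is, and so one may ask how much of the symmetry survives exactly, cube by cube.

Questions of this kind were introduced by Elizalde~\cite{Eli}, who defined the {\em degree of symmetry} of a lattice path by counting the pairs of steps that are mirror images of each other. He obtained Rayleigh and half-normal limit laws for grand Dyck paths, and for partitions counted by a one-dimensional parameter. Other objects are treated in~\cite{ED}. Two of the directions that he left open are to measure size by the sum of the entries, and to replace a single path with a tuple of non-crossing paths \cite[Problems 8.1 and 8.5]{Eli}. Here we take both steps at once, with no bound on the number of paths, so that the random object is a surface.

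A {\em plane partition} of $n$ is an array $\Lambda=(\Lambda_{ij})_{i,j\ge1}$ of nonnegative integers, weakly decreasing along rows and columns, with sum $|\Lambda|=n$. We identify it with the set of cubes $(i,j,k)$ with $1\le k\le\Lambda_{ij}$, and we write $\Lambda^*$ for its transpose. Its $k$th {\em layer} is the partition $\nu^k$ with Young diagram $\{(i,j):\Lambda_{ij}\ge k\}$. The boundaries of the layers are non-crossing paths. As in~\cite{Eli}, let $\ds(\nu)$ be the number of $i$ with $\nu_i=\nu_i'>0$, where $\nu'$ is the conjugate of $\nu$. The {\em degree of symmetry} and the {\em number of symmetric entries} of $\Lambda$ are
$$\ds(\Lambda)=\sum_{k\ge1}\ds(\nu^k),\qquad \se(\Lambda)=|\{(i,j):i<j,\ \Lambda_{ij}=\Lambda_{ji}>0\}|.$$
For example, the plane partition
$$\begin{matrix}4&3&1\\3&2&1\\2&1&\end{matrix}$$
has layers $(3,3,2)$, $(2,2,1)$, $(2,1)$, $(1)$, degree of symmetry $3+1+2+1=7$, and $2$ symmetric entries.

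Our main result, Theorem~\ref{thm:main}, states that a uniformly random plane partition of $n$ has expected degree of symmetry asymptotic to
$$\frac{\pi^{5/2}}{\sqrt6\,(2\zeta(3))^{2/3}}\,\frac{n^{2/3}}{\sqrt{\log n}},$$
and it determines the limiting distributions of $\ds$ and $\se$. Each is an explicit infinite combination of centered chi-square variables.

The limit shape of plane partitions was found by Cerf and Kenyon~\cite{CK}. For the volume-weighted measure, Okounkov and Reshetikhin~\cite{OR} found the local statistics, Lazag~\cite{Laz} proved a law of large numbers for local patterns, and Ahn~\cite{Ahn} proved that the height fluctuations converge to the Gaussian free field; see~\cite{Ken,Dui,Hua} for other lozenge tilings. These results concern bounded windows or averages of heights. They do not determine $\ds$, which depends on the exact equality of integer heights at distant points. To handle such events we estimate the joint characteristic function of the heights at all frequencies (Theorem~\ref{thm:LLT}). The closest earlier result that we know is Dub\'edat's asymptotic formula for electric correlators of isoradial dimers in the plane~\cite{Dub}, where there is no curved limit shape or frozen region. For Gaussian fields, non-normal limits produced by long-range dependence go back to~\cite{DM}, and level sets of the discrete free field are studied in~\cite{BL,MM}.

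Section~\ref{sec:prelim} sets up the height function and two tools. Section~\ref{sec:main} states the main theorem and expresses both statistics through heights. Sections~\ref{sec:one} and~\ref{sec:several} study the height at one point and at several points. Section~\ref{sec:weighted} derives the limit law for volume-weighted plane partitions, and Section~\ref{sec:fixed} transfers it to plane partitions of $n$. Section~\ref{sec:open} lists some problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slices and heights}

Let $N$ be a large real number and $q=e^{-1/N}$. The symbols $\Pr$, $\E$, $\V$ denote probability, expectation and variance when $\Lambda$ is chosen among all plane partitions with probability proportional to $q^{|\Lambda|}$. A subscript $n$ refers to the uniform measure on plane partitions of $n$. An event holds {\em with overwhelming probability} if it fails with probability $O(N^{-A})$ for every $A$. The letters $c,C$ denote positive constants that may change from line to line.

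For $t\ge0$, the {\em slice} $\lambda^t$ is the partition $(\Lambda_{1,1+t},\Lambda_{2,2+t},\dots)$, and $\lambda^{-t}$ is the corresponding slice of $\Lambda^*$. Plane partitions correspond to interlacing sequences $\cdots\prec\lambda^{-1}\prec\lambda^0\succ\lambda^1\succ\cdots$ with finitely many nonempty terms. The integers $\lambda^t_i-i$ for $i\ge1$ are the {\em particles} of slice $t$, and the other integers are its {\em holes}. The {\em height} $h(p)$ at $p=(t,x)\in\Z^2$ is the number of particles of slice $t$ in $[x,\infty)$. The number of holes in $(-\infty,x)$ is then $h(p)+x$. We call $t$ the {\em time} of $p$, and we write $p^*=(-t,x)$.

Put $\tau=t/N$, $\xi=x/N$, $r=e^{-|\tau|/2}$ and, for $\tau\ne0$,
$$g(\theta)=-\log|1-re^{i\theta}|^2=2\sum_{j\ge1}\frac{r^j}{j}\cos j\theta,\qquad \ell(\tau)=g(0)-g(\pi)=2\log\coth\frac{|\tau|}4 .$$
The function $g$ is even and decreases on $[0,\pi]$. The function $\ell$ has a logarithmic singularity at $0$ and is $O(e^{-|\tau|/2})$ at infinity. If $g(\pi)<\xi<g(0)$, define $\theta_p\in(0,\pi)$ by $g(\theta_p)=\xi$, and let $z_p=re^{i\theta_p}$. The set $\Liq$ of such pairs $(\tau,\xi)$ with $\tau>0$ is the {\em liquid region}. The relations $|z|=e^{-\tau/2}$ and $|1-z|=e^{-\xi/2}$ identify it with the half-disc $\Dp=\{z:|z|<1,\ \Im z>0\}$.

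Let $\pi\rho_1(z)$, $\pi\rho_2(z)$, $\pi\rho_3(z)$ be the angles at $0$, $1$, $z$ of the triangle with these vertices. The real parts and the imaginary parts of the pair $\log z$, $\log(1-z)$ have the same Jacobian, so the area element of $\Liq$ is
$$d\sigma=d\tau\,d\xi=\frac{4\Im z}{|z|^2|1-z|^2}\,d^2z=4\pi^2\,d\rho_1\,d\rho_2 .$$
Since $|z|<1$ means $\rho_2<\rho_3$, we get
\begin{equation}\label{eq:areas}
\int_{\Dp}\rho_1^2\,d\sigma=\frac{\pi^2}6,\qquad \int_{\Dp}(\rho_2^2+\rho_3^2)\,d\sigma=\frac{\pi^2}3 .
\end{equation}

For two points with different times, write $a=e^{-|\tau-\tau'|/2}$ and define
$$G(p,p')=\frac1{\pi^2}\sum_{j\ge1}\frac{a^j}j\sin j\theta_p\,\sin j\theta_{p'}=\frac1{2\pi^2}\log\left|\frac{1-ae^{i(\theta_p+\theta_{p'})}}{1-ae^{i(\theta_p-\theta_{p'})}}\right|.$$
If both times are positive, then
\begin{equation}\label{eq:green}
2G(p,p')-2G(p^*,p')=\frac{\g(z_p,z_{p'})}{\pi^2},\qquad\text{where}\quad \g(z,w)=\log\left|\frac{(z-\bar w)(1-z\bar w)}{(z-w)(1-zw)}\right|
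\end{equation}
is the Green function of $\Dp$. Both $G(p,p')$ and $\g(z_p,z_{p'})$ lie between $0$ and $\ell(\tau-\tau')$.

Throughout the paper,
$$\eps=e^{-\sqrt{\log N}}.$$
Thus $1/\eps=N^{o(1)}$, but $1/\eps$ exceeds every power of $\log N$. We call $p$ a {\em bulk point} if $\eps\le|\tau|\le\sqrt{\log N}$ and $\eps\le\theta_p\le\pi-\eps$. For such $\tau$, each derivative of $g$ is at most $N^{o(1)}$ in absolute value, and $|g'|\ge N^{-o(1)}$ on $[\eps/2,\pi-\eps/2]$. All estimates for bulk points are uniform.

\subsection{A transfer formula}

We use the infinite wedge space, as in \cite{OR} and \cite[Ch.\ 14]{Kac}. Identify $\ell^2(\Z)$ with $L^2(d\theta/2\pi)$ through $e_k=e^{ik\theta}$. Functions of $\theta$ act by multiplication, and inner products are linear in the second argument. Let $\one_{\ge x}$ and $\one_{<x}$ be the projections onto the spans of the $e_k$ with $k\ge x$ and $k<x$. Let $P=\one_{<0}$, and let $Je_k=|k+\frac12|e_k$.

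The wedge space has an orthonormal basis indexed by the sets of particles in $\Z$ that differ from $\Z_{<0}$ in finitely many places. The operator $H$ multiplies a basis vector by the sum of $|k+\frac12|$ over those places $k$. A partition $\lambda$ gives a basis vector $v_\lambda$ with $Hv_\lambda=|\lambda|v_\lambda$, and we set $\Omega=v_\emptyset$. The creation operator $a^*(f)$ is linear in $f\in\ell^2(\Z)$, has norm $\|f\|$, and has adjoint $a(f)$. For $j\ne0$, the operators $\alpha_j=\sum_k a^*(e_{k-j})a(e_k)$ satisfy $[\alpha_j,\alpha_l]=j\delta_{j,-l}$ and $[\alpha_{-j},a^*(f)]=a^*(e^{ij\theta}f)$, and $\alpha_j\Omega=0$ for $j>0$. For a sequence $\beta$, let $\Gamma_\pm(\beta)=\exp\sum_{j\ge1}\beta_j\alpha_{\pm j}/j$. Then $\langle v_\lambda,\Gamma_-(\beta)v_\nu\rangle$ is the skew Schur function $s_{\lambda/\nu}$ evaluated at the power sums $\beta_j$.

Define
$$\beta_j(t)=\frac{q^{j(|t|+1)/2}}{1-q^j}=\frac{r^j}{2\sinh(j/2N)},\qquad U_t=\exp\sum_{j\ge1}\frac{\beta_j(t)}j(\alpha_{-j}-\alpha_j),$$
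and $\Phi(\theta)=2\sum_{j\ge1}\beta_j(t)\sin(j\theta)/j$. The operator $U_t$ is unitary, it is a scalar multiple of $\Gamma_-(\beta(t))\Gamma_+(-\beta(t))$, and $U_ta^*(f)U_t^*=a^*(e^{i\Phi}f)$. The next lemma rewrites the vertex operator formula of~\cite{OR} using only unitary operators and contractions.

\begin{lemma}\label{lem:transfer}
Let $t_1\le\dots\le t_m$, and let $F_1,\dots,F_m$ be bounded functions of the set of particles, viewed as diagonal operators. With $\widehat F_j=U_{t_j}^*F_jU_{t_j}$, we have
$$\E\prod_jF_j(\lambda^{t_j})=\langle\Omega,\ \widehat F_1\,q^{(t_2-t_1)H/2}\,\widehat F_2\cdots q^{(t_m-t_{m-1})H/2}\,\widehat F_m\,\Omega\rangle.$$
\end{lemma}

\begin{proof}
By merging equal times and inserting the function $1$, we may assume that the times are $-M,\dots,M$. For $t\ge0$ we have $\beta_j(t+1)=q^{j/2}\beta_j(t)$. Moving the operators $\Gamma_-$ to the left and the operators $\Gamma_+$ to the right, the latter cancel, and $U_tq^{H/2}U_{t+1}^*$ becomes a scalar multiple of $\Gamma_-(\beta)q^{H/2}$ with $\beta_j=q^{j(t+1)/2}$. Its $(\lambda,\nu)$ entry is therefore proportional to $q^{((t+1)|\lambda|-t|\nu|)/2}$ if $\lambda\succ\nu$, and is zero otherwise. Negative times give the adjoint operators. At each end, $\langle v_\nu,U_M\Omega\rangle$ is proportional to $q^{(M+1)|\nu|/2}s_\nu(1,q,q^2,\dots)$, and the branching rule gives
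\begin{equation}\label{eq:tail}
s_\nu(1,q,q^2,\dots)=\sum_{\nu\succ\lambda^{M+1}\succ\lambda^{M+2}\succ\cdots}q^{|\lambda^{M+1}|+|\lambda^{M+2}|+\cdots}.
\end{equation}
In the product of these entries, every slice receives the weight $q^{|\lambda^t|}$. The formula thus holds up to a constant factor, and taking all $F_j=1$ shows that this factor is $1$.
\end{proof}

In particular, $\lambda^t$ follows the Schur measure with power sums $\beta_j(t)$, and the Cauchy identity gives
\begin{equation}\label{eq:cauchy}
\E\,y^{|\lambda^t|}=\exp\sum_{j\ge1}\frac{\beta_j(t)^2}j(y^j-1).
\end{equation}
By Wick's formula \cite[Lem.\ 1]{OR}, the particles of slice $t$ form a determinantal process whose kernel is the orthogonal projection $K=e^{i\Phi}Pe^{-i\Phi}$. We attach to $p=(t,x)$ the orthogonal projection
$$\Pi_p=e^{-i\Phi}\,\one_{\ge x}\,e^{i\Phi}.$$
Finally, let $\Phi_0(\theta)=N\int_0^\theta g$. Since $|\beta_j(t)-Nr^j/j|\le jr^j/(24N)$, the differences $\Phi-\Phi_0$ and $\Phi'-Ng$ are $O(N^{-1}(1-r)^{-2})$. This is $N^{-1+o(1)}$ when $|\tau|\ge\eps$.

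\subsection{Sums of Bernoulli variables}

If a determinantal process has a Hermitian kernel with finite trace on a set, then its number of points in that set is distributed as a sum of independent Bernoulli variables \cite[Thm.\ 7]{HKPV}. This applies to every height. We call such a variable, shifted by any integer, a {\em Bernoulli sum}. Estimating each factor of the characteristic function shows that a Bernoulli sum $h$ with variance $V$ satisfies
\begin{equation}\label{eq:bern}
|\E e^{ish}|\le e^{-2Vs^2/\pi^2}\quad(-\pi\le s\le\pi),\qquad \log\E e^{wh}=w\E h+\frac{Vw^2}2+O(V|w|^3)\quad(|w|\le1),
\end{equation}
where the logarithm is analytic on the complex disc $|w|\le1$.

\begin{lemma}\label{lem:psi}
Let $h,h'$ be Bernoulli sums on the same probability space, with $\eta=h-h'\in\{0,1\}$. Let $V=\V h$ and $\psi(s)=\E[\eta e^{ish'}]$. If $V$ is large, then $|\psi(s)|\le Ce^{-cVs^2}$ for $|s|\le\pi$. For fixed $s$, we have $|\psi(s/\sqrt V)|=e^{-s^2/2}\,\E\eta+o(1)$ as $V\to\infty$.
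\end{lemma}

\begin{proof}
Note that $\V h'\sim V$ and $(e^{is}-1)\psi(s)=\E e^{ish}-\E e^{ish'}$. The function $f(w)=\log\E e^{wh}-\log\E e^{wh'}$ satisfies $|f|\le CV$ on the unit disc and $|f|\le1$ on $[-1,1]$. In the upper or lower half-disc, the semicircle has harmonic measure at most $C|w|$ seen from $w$, so the two-constants theorem gives $|f(w)|\le(CV)^{C|w|}$. Hence $f$ is bounded by a constant for $|w|\le\delta=1/\log V$.

Since $f(0)=0$ and $f'(0)=\E\eta$, it follows that $e^{f(is)}-1=is\,\E\eta+O(s^2/\delta^2)$ for $|s|\le\delta$. Therefore
$$\psi(s)=\E e^{ish'}\left(\E\eta+O(|s|\log^2V)\right)\qquad(|s|\le\delta).$$
For $|s|\ge\delta$ we have $|e^{is}-1|^{-1}\le C|s|\log^2V$. Both claims now follow from~\eqref{eq:bern}, because $\log^2V=o(\sqrt V)$.
\end{proof}

\section{Symmetry of plane partitions}\label{sec:main}

By~\eqref{eq:areas}, the measures
$$d\mu_{\ds}=\frac3{\pi^2}(\rho_2^2+\rho_3^2)\,d\sigma,\qquad d\mu_{\se}=\frac6{\pi^2}\rho_1^2\,d\sigma$$
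are probability measures on $\Dp$. We can now state our main result.

\begin{theorem}\label{thm:main}
For a uniformly random plane partition of $n$,
$$\E_n\ds\sim2\,\E_n\se\sim\frac{\pi^{5/2}}{\sqrt6\,(2\zeta(3))^{2/3}}\,\frac{n^{2/3}}{\sqrt{\log n}}.$$
Let $R$ be either $\ds$ or $\se$, and let $\gamma_1,\gamma_2,\dots$ be the eigenvalues of the Hilbert--Schmidt operator on $L^2(\Dp,\mu_R)$ whose kernel is the Green function $\g$ from~\eqref{eq:green}. Then
$$\log n\left(\frac{R}{\E_nR}-1\right)\stackrel d\to-\frac32\sum_{j\ge1}\gamma_j(\mathcal N_j^2-1),$$
where the $\mathcal N_j$ are independent standard normal variables. All moments converge as well. In particular,
$$\V_nR\sim\frac92\left(\frac{\E_nR}{\log n}\right)^2\iint\g(z,w)^2\,d\mu_R(z)\,d\mu_R(w).$$
\end{theorem}

The limit can be written as $-\frac32\int{:}\varphi^2{:}\,d\mu_R$, where $\varphi$ is the Gaussian free field on $\Dp$ with covariance $\g$, and ${:}\varphi^2{:}$ is its Wick square. It is not normal, since $\g>0$ makes its third cumulant negative.

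The proof ends in Section~\ref{sec:fixed}. Its first step is to express the two statistics through heights. A cube $(i,j,k)\in\Lambda$ has an {\em exposed face} of type $1$, $2$ or $3$ if, respectively, $(i,j,k+1)$, $(i,j+1,k)$ or $(i+1,j,k)$ is not in $\Lambda$. A face is {\em symmetric} if it is an exposed face of both $\Lambda$ and $\Lambda^*$.

The statistic $\se$ counts the symmetric faces of type $1$ with $i<j$. An equality $\nu^k_i=(\nu^k)'_i=j$ corresponds to a symmetric face of type $2$ of the cube $(i,j,k)$ if $i\le j$, and to one of type $3$ of the cube $(j,i,k)$ if $i>j$. So $\ds$ counts the symmetric faces of type $2$ with $i\le j$ and those of type $3$ with $i<j$.

For $p=(t,x)$ with $t\ge1$, let $p^1=(t,x+1)$, $p^2=(t+1,x)$ and $p^3=(t-1,x-1)$. For $d\in\{1,2,3\}$, put
$$h_d(p)=h(p^d)-\delta_{d,3},\qquad \eta_d(p)=h(p)-h_d(p).$$
Interlacing implies $\eta_d(p)\in\{0,1\}$. A star on a random variable means that it is evaluated at $\Lambda^*$, so that $h^*(p)=h(p^*)$. Let $I_{p,d}$ be the indicator of the event
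$$\eta_d(p)=\eta^*_d(p)=1,\qquad h_d(p)=h_d^*(p).$$
We say that the cubes $(i,i+t,i+x)$, and their faces, {\em lie over} $p$.

\begin{lemma}\label{lem:faces}
If slice $t$ has a particle in $[x,\infty)$ and a hole in $(-\infty,x)$, then the numbers of exposed faces and of symmetric faces of type $d$ over $p$ are $\eta_d(p)$ and $I_{p,d}$. Otherwise no cube of $\Lambda$ lies over $p$.
\end{lemma}

\begin{proof}
For $i\ge1$ and $i+x\ge1$, the cube $(i,i+t,i+x)$ is in $\Lambda$ if and only if $h(p)\ge i$. Its neighbor across the face of type $d$ is in $\Lambda$ if and only if $h_d(p)\ge i$. The face is thus exposed exactly when $\eta_d(p)=1$ and $i=h(p)$. This value of $i$ is allowed exactly when $h(p)\ge1$ and $h(p)+x\ge1$.
\end{proof}

\section{The height at one point}\label{sec:one}

Let $\chi_p$ be the indicator function of $[-\theta_p,\theta_p]$. Its Fourier coefficients are $\sin(j\theta_p)/(\pi j)$ for $j\ne0$. Our basic estimate says that $\Pi_p$ is close to $\chi_p$ on low frequencies.

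\begin{lemma}\label{lem:strong}
Let $p=(t,x)$ be a bulk point, and let $M=\lceil\eps^{-2}\rceil$. Then
\begin{enumerate}[(i)]
\item $\|(\Pi_p-\chi_p)e_k\|\le N^{-1/4+o(1)}$ for $|k|\le N^{1/3}$;
\item $\|(\Pi_p-\chi_p)J^{-1/4}\|\le N^{-1/12+o(1)}$;
\item $K(x,x)=\theta_p/\pi+O(N^{-1/5})$;
\item $\V h(p)\ge\sum_{-N^{1/3}\le k<-M}\|\one_{\ge M}\Pi_pe_k\|^2\ge c\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $\Phi$ with $\Phi_0$ changes $\Pi_p$ by $N^{-1+o(1)}$ in norm, so we make this replacement. We have $\Pi_p-\chi_p=\Pi_p(1-\chi_p)-(1-\Pi_p)\chi_p$. Let $\delta=N^{-1/2}$. Removing from $e_k$ its part within distance $\delta$ of $\pm\theta_p$ costs $O(N^{-1/4})$. What remains of $(1-\Pi_p)\chi_pe_k$ has squared norm
$$\sum_{y<x}\left|\frac1{2\pi}\int_{|\theta|\le\theta_p-\delta}e^{i(\Phi_0(\theta)+(k-y)\theta)}\,d\theta\right|^2 .$$
The derivative of the phase is $N(g(\theta)-g(\theta_p))+k+x-y\ge N^{1/2-o(1)}+x-y$, and it is monotone on each side of $0$. Integration by parts bounds the integral by $C/(N^{1/2-o(1)}+x-y)$, so the sum is at most $N^{-1/2+o(1)}$. The other term is treated in the same way, with $y\ge x$ and $\theta_p+\delta\le|\theta|\le\pi$.

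(ii) Suppose that $\|J^{1/4}f\|\le1$. By (i) and Cauchy--Schwarz, the frequencies $|k|\le N^{1/3}$ of $f$ contribute at most $N^{1/6-1/4+o(1)}$. The rest of $f$ has norm $O(N^{-1/12})$.

(iii) Let $u_j$ be the Fourier coefficients of $e^{i\Phi}$. Then
\begin{equation}\label{eq:density}
K(x,x)=\sum_{j>x}|u_j|^2=\|\Pi_pe_{-1}\|^2,
\end{equation}
and $\|\chi_pe_{-1}\|^2=\theta_p/\pi$, so (i) applies.

(iv) The variance equals $\tr(\Pi_pP\Pi_p)-\tr(\Pi_pP\Pi_p)^2=\|(1-P)\Pi_pP\|_{\rm HS}^2$, which gives the first inequality. By (i), replacing $\Pi_p$ with $\chi_p$ changes the square root of the sum by $o(1)$. The sum then becomes
$$\sum_{M<l\le N^{1/3}}\ \sum_{j\ge M+l}\frac{\sin^2j\theta_p}{\pi^2j^2}=\sum_{M<l\le N^{1/3}}\left(\frac1{2\pi^2(M+l)}+O\left(\frac{1}{\eps(M+l)^2}\right)\right)\sim\frac{\log N}{6\pi^2}.\qedhere$$
\end{proof}

Away from the boundary we also need the exact growth of the variance.

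\begin{lemma}\label{lem:var}
If $p/N$ stays in a compact subset of $\Liq$, then $\V h(p)=\frac1{2\pi^2}\log N+O(1)$.
\end{lemma}

\begin{proof}
Since $K$ is a projection, $\V h(p)=\sum_{y\ge x>y'}|K(y,y')|^2$. The vector $e^{-i\Phi}e_y$ is an eigenvector of $-i\partial_\theta+\Phi'$ with eigenvalue $y$, and $\partial_\theta$ commutes with $P$. Hence
\begin{equation}\label{eq:comm}
(y-y')K(y,y')=\langle e^{-i\Phi}e_y,\ [\Phi',P]\,e^{-i\Phi}e_{y'}\rangle .
\end{equation}
It follows that $\sum(y-y')^2|K(y,y')|^2=2\sum_jj\beta_j(t)^2=O(N^2)$. For a small fixed $\delta$, the terms with $y-y'>\delta N$ thus contribute $O(1)$ to the variance.

In the other terms, replace $\Phi$ with $\Phi_0$, which changes $K(y,y')$ by $O(1/N)$. The right-hand side of~\eqref{eq:comm} becomes
$$\frac N{4\pi^2}\iint e^{i(\Phi_0(\theta)-y\theta)}\ \frac{g(\theta)-g(\theta')}{e^{i(\theta-\theta')}-1}\ e^{-i(\Phi_0(\theta')-y'\theta')}\,d\theta\,d\theta'.$$
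The middle factor is smooth on the torus and equals $-ig'(\theta)$ on the diagonal. The critical points $(\pm\theta_{(t,y)},\pm\theta_{(t,y')})$ are uniformly nondegenerate, so the method of stationary phase applies. Put $\Psi=\int_{y'}^y\theta_{(t,v)}\,dv$. Up to errors $O((y-y')/N)$, the two points with equal signs contribute $\pm\frac i{2\pi}e^{\mp i\Psi}$. At the other two, the middle factor is itself $O((y-y')/N)$. Therefore
$$|K(y,y')|^2=\frac{1-\cos2\Psi}{2\pi^2(y-y')^2}+O\left(\frac1{N(y-y')}\right).$$

There are $l$ pairs with $y-y'=l$. The errors thus sum to $O(1)$, and the terms without the cosine give the stated main term. For fixed $y'$, the derivative of $2\Psi$ in $y$ is monotone and stays away from $0$ and $2\pi$. By the Kusmin--Landau inequality \cite[Thm.\ 2.1]{GK}, the partial sums of $\cos2\Psi$ over $y$ are bounded. Summation by parts bounds the cosine terms by $C\sum_{y'<x}(x-y')^{-2}=O(1)$.
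\end{proof}

\begin{lemma}\label{lem:typical}
The following hold with overwhelming probability.
\begin{enumerate}[(i)]
\item All coordinates of the cubes of $\Lambda$ are at most $N\log^2N$.
\item No slice with $\eps\le|\tau|\le\log^2N$ has a particle above $Ng(0)+N^{2/3}$ or a hole below $Ng(\pi)-N^{2/3}$.
\item Any $\lceil\sqrt N\rceil$ consecutive bulk points of a slice include a particle and a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:cauchy}, $\E|\lambda^t|=\sum_j\beta_j(t)^2\le2N^2e^{-|\tau|}$. This bounds the second coordinate, and (i) follows because the measure is invariant under permutations of the coordinates.

For (ii), let $b=\pm N^{-1/2}$. Taylor's formula gives $\Re(i\Phi(\theta-ib))=bNg(\theta)+o(1)$. Shifting the contour in the integral for $u_j$, we get $|u_j|\le2e^{-D/\sqrt N}$, where $D$ is the distance from $j$ to $[Ng(\pi),Ng(0)]$. By the first equality in~\eqref{eq:density}, which holds for all $x$, and by $\sum|u_j|^2=1$, the expected number of offending particles and holes is $O(N^Ce^{-N^{1/6}})$.

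In (iii), the numbers of particles and of holes are sums of independent Bernoulli variables, with means at least $N^{1/2-o(1)}$ by Lemma~\ref{lem:strong}(iii). Such a sum with mean $m$ vanishes with probability at most $e^{-m}$.
\end{proof}

\section{The heights at several points}\label{sec:several}

The next theorem is the core of the paper. It says that, up to a polynomially small error, heights at different times depend on each other only through the covariance $G$ of the free field. It holds at all frequencies, so Fourier inversion turns it into a local limit theorem with the same error.

\begin{theorem}\label{thm:LLT}
For every $m$ there is $c>0$ with the following property. Uniformly over bulk points $p_1,\dots,p_m$ whose times differ pairwise by at least $\eps N$, and over $s_1,\dots,s_m\in[-\pi,\pi]$,
$$\E\prod_{j=1}^me^{is_jh(p_j)}=\exp\Big(-\sum_{j<k}s_js_kG(p_j,p_k)\Big)\prod_{j=1}^m\E e^{is_jh(p_j)}+O(N^{-c}).$$
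\end{theorem}

We treat small frequencies with cumulants, and the others with a bound on operator norms. The idea of computing cumulants by comparison with multiplication operators on the circle is due to Breuer and Duits~\cite{BD,Dui}, who applied it to smooth linear statistics. A height is not a smooth statistic, and the comparison fails for its own cumulants. We show that it succeeds for all the mixed ones.

\begin{lemma}\label{lem:cum}
Let $p_1,\dots,p_l$ be bulk points with times $t_1\le\dots\le t_l$, not all equal, such that different times differ by at least $\eps N$. The joint cumulant of $h(p_1),\dots,h(p_l)$ equals $G(p_1,p_2)$ if $l=2$, and $0$ if $l\ge3$, up to an error of at most $l!\,C^lN^{-1/13}$. The constant $C$ does not depend on $l$.
\end{lemma}

\begin{proof}
For an operator $B=\sum\langle f',\cdot\rangle f$ of finite rank, let $Q(B)=\sum a^*(f)a(f')$. Consider the moment
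\begin{equation}\label{eq:moment}
\langle\Omega,\ Q(B_1)\,q^{(t_2-t_1)H/2}\,Q(B_2)\cdots Q(B_l)\,\Omega\rangle,
\end{equation}
together with the moments obtained by omitting some of the $Q(B_j)$. Put $K_{jk}=Pq^{|t_j-t_k|J/2}$ for $j\ge k$, and $K_{jk}=(P-1)q^{|t_j-t_k|J/2}$ for $j<k$. If $B_j=\langle f_j',\cdot\rangle f_j$, Wick's formula evaluates~\eqref{eq:moment} as $\det\big(\langle f'_j,K_{jk}f_k\rangle\big)$. Splitting permutations into cycles and using multilinearity, the cumulant associated with these moments is
\begin{equation}\label{eq:kappa}
\kappa(B_1,\dots,B_l)=(-1)^{l-1}\sum\tr\big(B_{j_1}K_{j_1j_2}B_{j_2}\cdots B_{j_l}K_{j_lj_1}\big),
\end{equation}
where the sum is over the $(l-1)!$ cyclic orderings $(j_1,\dots,j_l)$ of $1,\dots,l$.

Each term has a factor $K_{jk}$ with $|t_j-t_k|\ge\eps N$, which is of trace class. We rotate the term so that this factor comes last. Thus~\eqref{eq:kappa} makes sense for all bounded $B_j$, and it is continuous under bounded strong convergence. We evaluate it in two cases.

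First, let $B_j=\Pi_{p_j}$. Truncate $\one_{\ge x}$ to finite intervals, apply Lemma~\ref{lem:transfer}, and pass to the limit. This shows that $\kappa(\Pi_{p_1},\dots,\Pi_{p_l})$ is the joint cumulant of the heights.

Second, let each $B_j$ be a trigonometric polynomial $f_j$, and compress it to the span of the $e_k$ with $|k|\le L$. On the $v_\lambda$ with $|\lambda|$ bounded, and for $L$ large, the corresponding operator $Q$ acts as a constant plus $\sum_{k\ne0}\hat f_j(k)\alpha_{-k}$. Constants do not affect cumulants of order at least $2$. The commutation relations of the $\alpha_k$ express the remaining moments as sums over pairings. Hence $\kappa(f_1,\dots,f_l)=0$ for $l\ge3$, and
$$\kappa(f_1,f_2)=\sum_{k\ge1}k\hat f_1(-k)\hat f_2(k)\,q^{k(t_2-t_1)/2}.$$
Taking Fej\'er means, we conclude that $\kappa(\chi_{p_1},\dots,\chi_{p_l})$ is $G(p_1,p_2)$ for $l=2$ and $0$ for $l\ge3$.

It remains to compare the two cases. The operator $\chi_p-\theta_p/\pi$ is a fixed linear combination of two conjugates of the discrete Hilbert transform by diagonal unitary operators. That transform is bounded on $\ell^2$ with the $A_2$ weight $|k+\frac12|^{1/2}$, see~\cite{HMW}. So $\|J^{1/4}\chi_pJ^{-1/4}\|\le C$ for all $p$. The $K_{jk}$ are contractions that commute with $J$.

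In each term of~\eqref{eq:kappa}, change the operators $\Pi$ into $\chi$ one at a time, from right to left. Suppressing indices, each of the $l$ differences has the form
$$\tr\big(\Pi K\cdots\Pi K\cdot(\Pi-\chi)J^{-1/4}\cdot J^{1/4}K\chi\cdots\chi K\big).$$
The first group is a contraction, and the second is bounded in Lemma~\ref{lem:strong}(ii). The third has trace norm at most
$$C^l\sum_k|k+\tfrac12|^{1/4}e^{-\eps|k+1/2|/2}=C^lN^{o(1)}.$$
There are $l!$ differences in all, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:large}
Let $p=(t,x)$ be a bulk point, let $h_x$ be the operator that counts the particles in $[x,\infty)$, and let $W=U_t^*e^{ish_x}U_t$ with $|s|\le\pi$. Then
$$\|e^{-\eps H/2}\,W\,e^{-\eps H/2}\|\le N^{-cs^2}+O(N^{-1}).$$
\end{lemma}

\begin{proof}
Let $M=\lceil\eps^{-2}\rceil$. Let $E_+$ project onto the configurations with no particle in $[M,\infty)$, and $E_-$ onto those with no hole in $(-\infty,-M)$. Since $\|e^{-\eps H/2}(1-E_\pm)\|\le e^{-\eps M/2}=O(N^{-1})$, it suffices to bound $E_+WE_-$.

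Let $k_1,\dots,k_l$ be the integers in $[-N^{1/3},-M)$, and let $w$ be the unitary operator $1+(e^{is}-1)\Pi_p$. We have
$$E_-=a^*(e_{k_1})\cdots a^*(e_{k_l})\,a(e_{k_l})\cdots a(e_{k_1})\,E_-,$$
as well as $Wa^*(f)=a^*(wf)W$ and $E_+a^*(f)=a^*(\one_{<M}f)E_+$. Moving the creation operators to the left of $E_+W$ gives
$$\|E_+WE_-\|\le\prod_j\|\one_{<M}we_{k_j}\|=\prod_j\left(1-|e^{is}-1|^2\,\|\one_{\ge M}\Pi_pe_{k_j}\|^2\right)^{1/2}.$$
By Lemma~\ref{lem:strong}(iv), this is at most $N^{-cs^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
Near $s=0$, the logarithm of $\E\prod e^{is_jh(p_j)}/\prod\E e^{is_jh(p_j)}$ is the generating series of the mixed cumulants. Let $s_0=1/(2mC)$, with $C$ as in Lemma~\ref{lem:cum}. By that lemma, the series converges when all $|s_j|\le s_0$, and it equals $-\sum_{j<k}s_js_kG(p_j,p_k)+O(N^{-1/13})$. The characteristic functions are entire, so analytic continuation proves the theorem in this range.

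Suppose now that some $|s_j|>s_0$. Write the left-hand side as in Lemma~\ref{lem:transfer}. All factors are contractions. Because the times are separated and $H\Omega=0$, we can extract a factor $e^{-\eps H/2}$ on each side of $\widehat F_j$. By Lemma~\ref{lem:large}, the left-hand side is $O(N^{-c})$. So is the main term on the right, by~\eqref{eq:bern}, Lemma~\ref{lem:strong}(iv), and the bound $G(p_j,p_k)\le\ell(\eps)=O(\sqrt{\log N})$.
\end{proof}

\section{Symmetry of volume-weighted plane partitions}\label{sec:weighted}

Fix $R\in\{\ds,\se\}$. Let $\mathcal D=\{2,3\}$ in the first case and $\mathcal D=\{1\}$ in the second. Let $\B$ be the set of points $p$ with positive time such that $p,p^1,p^2,p^3$ are bulk points. For $0\le T\le\infty$, define
$$S_T=\sum_{p\in\B,\ \tau\le T}\ \sum_{d\in\mathcal D}I_{p,d},\qquad A_N=N^2\sqrt{\frac\pi{2\log N}}\,\sum_{d\in\mathcal D}\int_{\Dp}\rho_d^2\,d\sigma,\qquad X_T=\frac{\log N}{A_N}(S_T-\E S_T).$$
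Let $\mu_T$ be the restriction of $\mu_R$ to $\tau\le T$. Let $Y_T=-\frac12\sum_j\gamma_{j,T}(\mathcal N_j^2-1)$, where the $\gamma_{j,T}$ are the eigenvalues of the kernel $\g$ on $L^2(\mu_T)$. This kernel is square integrable, since $\iint\ell(\tau)\ell(\tau')\ell(\tau-\tau')^2\,d\tau\,d\tau'<\infty$. The variable $Y_T$ has a finite moment generating function near $0$, so it is determined by its moments.

\begin{theorem}\label{thm:weighted}
As $N\to\infty$, the following hold.
\begin{enumerate}[(i)]
\item With overwhelming probability, $R=S_\infty+O(\sqrt\eps\,N^2)$.
\item $\E S_\infty\sim A_N$.
\item For fixed $T\le\infty$, all moments of $X_T$ converge to those of $Y_T$.
\item For even $m$, we have $\E(X_T-X_{T-1})^m=O(e^{-mT/2})$ uniformly over integers $T\ge1$.
\end{enumerate}
\end{theorem}

Before proving this, we compute the joint moments of the indicators. For $e=(p,d)$ with $p\in\B$, let
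$$w_e(s)=\big|\E[\eta_d(p)e^{ish_d(p)}]\big|^2e^{s^2G(p,p^*)},\qquad a_e=\int_{-\pi}^\pi w_e(s)\frac{ds}{2\pi},\qquad b_e=\int_{-\pi}^\pi\frac{s^2}{\pi^2}\,w_e(s)\frac{ds}{2\pi}.$$
The function $w_e$ is even. Lemmas~\ref{lem:psi} and~\ref{lem:strong}(iv), with $G(p,p^*)=O(\sqrt{\log N})$, give
\begin{equation}\label{eq:w}
0\le w_e(s)\le CN^{-cs^2},\qquad a_e=O((\log N)^{-1/2}),\qquad b_e=O((\log N)^{-3/2}).
\end{equation}

\begin{lemma}\label{lem:ab}
Suppose that $p/N$ tends to a point of $\Liq$ with $\xi\ne0$, corresponding to $z\in\Dp$. Then
$$a_e\sim\rho_d(z)^2\sqrt{\frac\pi{2\log N}},\qquad b_e\sim\frac{a_e}{\log N}.$$
\end{lemma}

\begin{proof}
We first recall why $\E\eta_d(p)\to\rho_d(z)$, as found in~\cite{OR}. For $d=1$ this is Lemma~\ref{lem:strong}(iii). Note that $\pi\rho_1$ is the angle opposite the last side in the triangle with sides $1,e^{-\tau/2},e^{-\xi/2}$. A permutation of the coordinates carries the faces of type $2$ over $(t,x)$ to the faces of type $1$ over $(x,t)$ if $x>0$, or over $(-x,t-x)$ if $x<0$. The new triangle is similar to the old one, and its last side corresponds to $e^{-\tau/2}$. With Lemmas~\ref{lem:faces} and~\ref{lem:typical}(iii), this settles $d=2$. The case $d=3$ follows from the identity $\eta_1(t,x)+\eta_2(t,x+1)+\eta_3(t+1,x+1)=1$.

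Let $V=\V h(p)$. By Lemma~\ref{lem:psi}, $w_e(s/\sqrt V)\to\rho_d^2e^{-s^2}$. Dominated convergence gives $a_e\sim\rho_d^2/(2\sqrt{\pi V})$ and $b_e\sim a_e/(2\pi^2V)$. Now apply Lemma~\ref{lem:var}.
\end{proof}

For $z_1,\dots,z_m\in\Dp$, define
\begin{equation}\label{eq:Sigma}
\Sigma_m(z_1,\dots,z_m)=[s_1^2\cdots s_m^2]\exp\Big(-\sum_{j<k}s_js_k\,\g(z_j,z_k)\Big)=(-1)^m\sum_\omega2^{-\operatorname{cyc}(\omega)}\prod_j\g(z_j,z_{\omega(j)}).
\end{equation}
Here $\omega$ ranges over the derangements of $1,\dots,m$, and $\operatorname{cyc}(\omega)$ is the number of cycles. The second equality holds because the coefficient is a sum over loopless $2$-regular multigraphs, in which a double edge has weight $1/2$ and a longer cycle has two orientations.

\begin{lemma}\label{lem:moments}
Fix $m$, and let $e_j=(p_j,d_j)$, where the points $p_1,\dots,p_m\in\B$ have times differing pairwise by at least $2\eps N$. Let $\g_{jk}=\g(z_{p_j},z_{p_k})$ and $\bar\g=1+\sum_{j<k}\g_{jk}$. Then $\E I_{e_j}=a_{e_j}+O(N^{-c})$, and
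$$\E\prod_j(I_{e_j}-\E I_{e_j})=\Sigma_m(z_{p_1},\dots,z_{p_m})\prod_jb_{e_j}+O\big(\bar\g^{\,m+1}(\log N)^{-3m/2-1}\big).$$
\end{lemma}

\begin{proof}
Suppressing $p$, we have
$$I_{p,d}=\int_{-\pi}^\pi\eta_de^{ish_d}\cdot\eta_d^*e^{-ish_d^*}\,\frac{ds}{2\pi},\qquad \eta_de^{ish_d}=\frac{e^{ish}-e^{ish_d}}{e^{is}-1}.$$
Insert these expressions into $\prod I_{e_j}$, expand, and apply Theorem~\ref{thm:LLT} with $2m$ points to each of the $4^m$ terms. Let $c_0<1$ be the exponent in its error. Replacing $p$ with $p^d$ changes each value of $G$ by $N^{-1+o(1)}$, so we may use the same exponential factor in all the terms, and then recombine them.

Where all $|s_j|\ge N^{-c_0/(4m)}$, the denominators leave an error $O(N^{-c_0/2})$. The remaining set has polynomially small measure, and on it both the integrand and its approximation are at most $N^{o(1)}$. Using~\eqref{eq:green} and the invariance of the measure under transposition, we obtain
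$$\E\prod_jI_{e_j}=\int\exp\Big(-\frac1{\pi^2}\sum_{j<k}s_js_k\g_{jk}\Big)\prod_jw_{e_j}(s_j)\frac{ds_j}{2\pi}+O(N^{-c}).$$

The case $m=1$ is the first claim. Applying the formula to all subsets shows that the centered moment is given by the same expression, with the exponential replaced by
$$\sum_{A\subseteq\{1,\dots,m\}}(-1)^{m-|A|}\exp\Big(-\frac1{\pi^2}\sum_{j<k,\ j,k\in A}s_js_k\g_{jk}\Big).$$
The Taylor series of this function consists of the monomials of the full exponential that involve every variable. Expand it up to degree $2m$. Since each $w_e$ is even, only $s_1^2\cdots s_m^2$ survives integration, and it gives the main term. The remainder is at most $C(\bar\g|s|^2)^{m+1}e^{\bar\g|s|^2}$. Since $\bar\g=O(\sqrt{\log N})$, integrating it against~\eqref{eq:w} gives the stated error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
(i) Assume the conclusions of Lemma~\ref{lem:typical}. At most three exposed faces lie over each point. By Lemma~\ref{lem:faces}, the points that contribute differently to $R$ and to $S_\infty$ are of four kinds.

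Those with $0\le\tau<\eps$ number $O(\eps N^2\log^2N)$. Those with $\tau>\sqrt{\log N}$ number $O(\sqrt\eps\,N^2)$, by the decay of $\ell$. The non-bulk points of the other slices number $O(\eps N^2)$, since $g(0)-g(\eps)\le4\eps^2/\tau^2$ and $g(\pi-\eps)-g(\pi)\le\eps^2$. Finally, the bulk points that are outside $\B$, or within $\lceil\sqrt N\rceil$ of a non-bulk point of their slice, number at most $N^{3/2+o(1)}$.

(ii) Write $N^{-2}\sum_{p\in\B}$ as the integral of a step function supported in $\Liq$, which has finite area. The claim follows from Lemmas~\ref{lem:ab} and~\ref{lem:moments} by dominated convergence, using~\eqref{eq:w}.

(iii) and (iv). Let $\mathcal J$ be $(0,T]$ or $(T-1,T]$, respectively, and let $\ell_{\mathcal J}$ be the restriction of $\ell$ to it. Expand the $m$th moment as a sum over tuples $e_1,\dots,e_m$. The section of $\Liq$ at $\tau$ has length $\ell(\tau)$. So, for any $f\ge0$, Young's inequality gives
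\begin{equation}\label{eq:young}
\int_{\tau_1,\dots,\tau_m\in\mathcal J}f(\tau_1-\tau_2)\,d\sigma^{\otimes m}\le\|f\|_1\,\|\ell_{\mathcal J}\|_2^2\,\|\ell_{\mathcal J}\|_1^{m-2}.
\end{equation}
The right-hand side is $O(\|f\|_1)$ in case (iii) and $O(e^{-mT/2}\|f\|_1)$ in case (iv). The same is true if $\mathcal J$ is enlarged by $1/N$, so these bounds apply to our sums.

Taking $f$ to be the indicator of $[-3\eps,3\eps]$, the tuples with two times closer than $2\eps N$ contribute $O(\eps(\log N)^{3m/2})=o(1)$, with an extra factor $e^{-mT/2}$ in case (iv). For the other tuples, Lemma~\ref{lem:moments} and~\eqref{eq:w} bound $(\log N)^{3m/2}$ times the centered moment by
$$C\Big(1+\sum_{j<k}\ell\big(\tfrac12(\tau_j-\tau_k)\big)^{m+1}\Big),$$
where the factor $\frac12$ allows for rounding to lattice points. By~\eqref{eq:young}, this proves (iv). It also justifies dominated convergence in (iii), where Lemma~\ref{lem:ab} gives
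$$\E X_T^m\to\int\Sigma_m\,d\mu_T^{\otimes m}.$$
By~\eqref{eq:Sigma}, these limits are the moments corresponding to mean $0$ and cumulants $(-1)^l\frac{(l-1)!}2\sum_j\gamma_{j,T}^l$ for $l\ge2$. These are the cumulants of $Y_T$.
\end{proof}

\section{Plane partitions of a fixed size}\label{sec:fixed}

The uniform measure $\Pr_n$ is $\Pr$ conditioned on $|\Lambda|=n$, a device used by Fristedt~\cite{Fri} for ordinary partitions. By MacMahon's formula $\sum_\Lambda q^{|\Lambda|}=\prod_k(1-q^k)^{-k}$, we have $\E|\Lambda|\sim2\zeta(3)N^3$ and $\V|\Lambda|\sim6\zeta(3)N^4$. Choose $N$ so that $\E|\Lambda|=n$, and let $Z_N=(|\Lambda|-n)/N^2$.

For fixed real $u$, reweighting $\Pr$ by $e^{uZ_N}$ replaces $N$ with $N'=N+O(1)$, where $1/N'=1/N-u/N^2$. By Taylor's formula and the variance estimate, $\E e^{uZ_N}\to e^{3\zeta(3)u^2}$. In particular, $Z_N$ converges to a normal variable $Z$.

\begin{lemma}\label{lem:indep}
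For fixed $T$, the pair $(X_T,Z_N)$ converges in distribution to $(Y_T,Z)$, with $Y_T$ and $Z$ independent.
\end{lemma}

\begin{proof}
Let $(Y,Z)$ be a subsequential limit, and let $\phi$ be the characteristic function of $Y_T$. Apply Theorem~\ref{thm:weighted}(iii) with the parameter $N'$. The sets of points that define $S_T$ for $N$ and for $N'$ differ in $O(\sqrt\eps\,N^2)$ elements. So, under the reweighted measure, $X_T$ minus its new mean converges to $Y_T$. By uniform integrability, the new mean converges to $b(u)=\E[Ye^{uZ}]\,e^{-3\zeta(3)u^2}$. Hence, for real $u$ and $v$,
$$\E e^{ivY+uZ}=\phi(v)\,e^{ivb(u)+3\zeta(3)u^2}.$$

The function $b$ is entire, so this identity extends to complex $u$. Its left-hand side has modulus at most $e^{3\zeta(3)(\Re u)^2}$. Using both signs of $v$, we get
$$|v\Im b(u)|\le3\zeta(3)|u|^2-\log|\phi(v)|.$$
Now $-\log|\phi(v)|=\frac14\sum_j\log(1+\gamma_{j,T}^2v^2)=o(v^2)$ as $v\to\infty$. Taking $v$ to be an arbitrarily large fixed multiple of $|u|$ shows that $\Im b(u)=o(|u|)$. A harmonic function on the plane with sublinear growth is constant. Thus $b(u)=b(0)=0$, which proves independence.
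\end{proof}

To condition on the exact size, we use the randomness in the far slices.

\begin{lemma}\label{lem:smooth}
Let $t=\tau N$ be an integer with $1\le\tau\le\sqrt{\log N}$. Let $F$ depend only on the slices with times at most $t$, and let $|F|$ be bounded by a fixed power of $N$. Then, for every $A$ and uniformly for $|u|\le\pi N^2$,
$$|\E[Fe^{iuZ_N}]|\le\exp(-ce^{-\tau}u^2)\,\E|F|+O(N^{-A}).$$
\end{lemma}

\begin{proof}
Condition on these slices, and let $\lambda=\lambda^t$. By~\eqref{eq:tail} and \cite[Cor.\ 7.21.3]{EC2}, the remaining slices have size generating function equal to a power of $q$ times $\prod_k(1-q^k)^{-1}$, where $k$ ranges over the multiset of hook lengths of $\lambda$. The conditional expectation of $e^{iuZ_N}$ therefore has modulus
$$\prod_k\left(1+\frac{\sin^2(ku/2N^2)}{\sinh^2(k/2N)}\right)^{-1/2}.$$

With overwhelming probability, $\lambda$ has three properties. First, all its hook lengths are at most $3N$, by Lemma~\ref{lem:typical}(ii) and $\ell(1)<3$. Second, $|\lambda|\ge e^{-\tau}N^2/3$, since by~\eqref{eq:cauchy} this size dominates a Poisson variable with mean $\beta_1(t)^2\sim e^{-\tau}N^2$. Third, it has at least $N^{1/3}$ hooks of length $1$. Indeed, these correspond to particles directly above holes, so we can apply Lemma~\ref{lem:typical}(iii) to the $N^{1-o(1)}$ bulk points of the slice.

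For $|u|\le N$, the first property bounds each factor by $\exp(-cu^2/N^2)$, and the second bounds the product by $\exp(-ce^{-\tau}u^2)$. For $|u|>N$, each hook of length $1$ contributes a factor at most $1-c$, so the product is $O(N^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fourier inversion gives
\begin{equation}\label{eq:inv}
N^2\,\Pr(|\Lambda|=n)\ \E_nF=\frac1{2\pi}\int_{-\pi N^2}^{\pi N^2}\E[Fe^{iuZ_N}]\,du .
\end{equation}
Take $F=X_T^m$, with $m\ge0$ and $T<\infty$ fixed. By Lemma~\ref{lem:indep} and the boundedness of the moments of $X_T$, the integrand converges to $e^{-3\zeta(3)u^2}\,\E Y_T^m$. Lemma~\ref{lem:smooth} justifies passing to the limit in the integral. The case $m=0$ shows that $N^2\Pr(|\Lambda|=n)$ has a positive limit. The general case then gives $\E_nX_T^m\to\E Y_T^m$.

Next, take $F=(X_j-X_{j-1})^m$ with $m$ even. It vanishes if $j>\sqrt{\log N}+1$, and it depends only on the slices with times at most $\min(jN+1,N\sqrt{\log N})$. By~\eqref{eq:inv}, Lemma~\ref{lem:smooth} and Theorem~\ref{thm:weighted}(iv),
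$$\E_n(X_j-X_{j-1})^m\le Ce^{j/2}e^{-mj/2}\le Ce^{-mj/4}.$$
For integer $T$, the $L^m(\Pr_n)$ norm of $X_\infty-X_T$ is thus $O(e^{-T/4})$, uniformly in $n$. The moments of $Y_T$ tend to those of $Y_\infty$ as $T\to\infty$, by monotone convergence in $\int\Sigma_m\,d\mu_T^{\otimes m}$. Hence all moments of $X_\infty$ under $\Pr_n$ converge to those of $Y_\infty$.

Since $\Pr(|\Lambda|=n)\ge cN^{-2}$, Theorem~\ref{thm:weighted}(i) also holds under $\Pr_n$. Under this measure, $R$ and $S_\infty$ are bounded by a power of $N$. It follows that
$$\frac{\log N}{A_N}(R-\E S_\infty)\to Y_\infty$$
in moments, and so in distribution. The first moment gives $\E_nR=\E S_\infty+o(A_N/\log N)$. We may therefore center at $\E_nR$, and Theorem~\ref{thm:weighted}(ii) gives $\E_nR\sim A_N$. The stated formulas follow from~\eqref{eq:areas}, $N\sim(n/(2\zeta(3)))^{1/3}$ and $\log n\sim3\log N$.
\end{proof}

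\section{Further research}\label{sec:open}

Our paths are counted by their total area. Non-crossing grand Dyck paths of a fixed length correspond instead to plane partitions in a box. The recurrence matrices of~\cite{Dui} suggest that an analogue of Lemma~\ref{lem:strong} holds for them.

\begin{problem}
Find the limiting distribution of the degree of symmetry of $k$ non-crossing grand Dyck paths, or Dyck paths, when $k$ is proportional to their length.
\end{problem}

Transposition is only one of the symmetries in~\cite{Sta}. For the cyclic rotation of the three coordinates, three heights have to agree, which suggests the order $n^{2/3}/\log n$.

\begin{problem}
Extend Theorem~\ref{thm:main} to the other symmetry classes of plane partitions.
\end{problem}

Finally, our results are asymptotic, and we have not obtained exact generating functions like those in~\cite{Eli}. Weighting by $s^{\ds(\Lambda)}$ with $s>1$ makes the surface attract its mirror image.

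\begin{problem}
Determine the asymptotic behavior of $\sum_\Lambda s^{\ds(\Lambda)}q^{|\Lambda|}$ as $q\to1$ for fixed $s<1$, and that of $\E_n s^{\ds}$ as $n\to\infty$ for fixed $s>1$.
\end{problem}

\end{document}
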